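# One unknown for velocity and pressure: a short proof of well-posedness for the Stokes/Darcy–Forchheimer–Brinkman transmission problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohr, Lanza de Cristoforis, Mikhailov and Wendland proved small-data well-posedness for the Darcy–Forchheimer–Brinkman system in a bounded Lipschitz domain of $\mathbb R^3$, coupled to the Stokes system outside. We give a short proof of their full theorem. A change of variables replaces the two velocities and the two pressures by one vector field with no divergence constraint. The linear problem then becomes a single coercive equation. We use no potentials, Fredholm theory, saddle-point theory or pressure-recovery theorem.

## 1. The theorem

Let $\Omega_+\subset\mathbb R^3$ be a bounded Lipschitz domain with boundary $\Gamma$, and let $\Omega_-=\mathbb R^3\setminus\overline{\Omega_+}$. All functions are real. Put $\rho=(1+|x|^2)^{1/2}$, and let $\mathcal H^1(D)$ be the Hilbert space of functions $v$ with $\rho^{-1}v,\nabla v\in L^2(D)$. Set
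$$W_+=H^1(\Omega_+)^3,\qquad W_-=\mathcal H^1(\Omega_-)^3 .$$
Their duals $W_\pm'$ are the spaces $\widetilde H^{-1}(\Omega_+)^3$ and $\widetilde{\mathcal H}^{-1}(\Omega_-)^3$ of [1]. Let $\gamma_\pm:W_\pm\to H^{1/2}(\Gamma)^3$ be the traces, and let $R_\pm$ be bounded linear right inverses of them.

The spaces of solutions and of data, with the sum norms, are
$$X=\{U=(u_+,\pi_+,u_-,\pi_-):\ u_\pm\in W_\pm,\ \operatorname{div}u_\pm=0,\ \pi_\pm\in L^2(\Omega_\pm)\},$$
$$Y=\{F=(f_+,f_-,h,g,u_\infty)\}=W_+'\times W_-'\times H^{1/2}(\Gamma)^3\times H^{-1/2}(\Gamma)^3\times\mathbb R^3 .$$

Fix $\alpha\ge0$, $\mu>0$, $k,\beta\in\mathbb R$, and $P\in L^\infty(\Gamma)^{3\times3}$ with $\int_\Gamma P\varphi\cdot\varphi\ge0$ for all $\varphi\in L^2(\Gamma)^3$. Write the exterior velocity as $u_\infty+u_-$. The transmission problem is
$$
\begin{aligned}
\Delta u_+-\alpha u_+-\nabla\pi_+&=f_++N(u_+)&&\text{in }\Omega_+,\\
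\Delta u_--\nabla\pi_-&=f_-&&\text{in }\Omega_-,\\
\gamma_+u_+-(\gamma_-u_-+u_\infty)&=h&&\text{on }\Gamma,\\
t^+-\mu t^-+\tfrac12P(\gamma_+u_++\gamma_-u_-+u_\infty)&=g&&\text{on }\Gamma.
\end{aligned}\tag{1}
$$
The differential equations hold in the sense of distributions, and $N(u)\in W_+'$ is given by
$$\langle N(u),v\rangle=\int_{\Omega_+}\big(k|u|u+\beta(u\cdot\nabla)u\big)\cdot v .$$
As in [1], the tractions $t^\pm$ are defined by $\pm\langle t^\pm,\varphi\rangle=G_\pm(R_\pm\varphi)$. Here $Ev=\frac12(\nabla v+\nabla v^{\top})$ and
$$
\begin{aligned}
G_+(v)&=\int_{\Omega_+}(2Eu_+:Ev+\alpha u_+\cdot v-\pi_+\operatorname{div}v)+\langle f_++N(u_+),v\rangle,\\
G_-(v)&=\int_{\Omega_-}(2Eu_-:Ev-\pi_-\operatorname{div}v)+\langle f_-,v\rangle .
\end{aligned}
$$
The exterior equation and traction involve only derivatives of the velocity, so $u_\infty$ does not appear in them.

**Theorem.**

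**(i)** *If $k=\beta=0$, then for every $F\in Y$ problem (1) has exactly one solution $U=TF\in X$. The operator $T:Y\to X$ is linear and bounded.*

**(ii)** *For any $k,\beta$ there are $\zeta,\eta>0$, depending only on $\Omega_\pm,P,\alpha,\mu,k,\beta$, such that for $\|F\|_Y\le\zeta$ problem (1) has exactly one solution $U\in X$ with $\|U\|_X\le\eta$. If $U'$ corresponds in the same way to $F'$, then*
$$\|U\|_X\le C\|F\|_Y,\qquad \|U-U'\|_X\le C\|F-F'\|_Y,$$
*where $C=2\|T\|$ depends only on $\Omega_\pm,P,\alpha,\mu$.*

**(iii)** *In both cases the exterior velocity tends to $u_\infty$ in the sense of Leray. More precisely, $\int_{S^2}|u_-(r\omega)|\,d\omega=o(r^{-1/2})$ as $r\to\infty$.*

This contains the main result of [1], Theorem 5.2, and its linear counterparts, Theorems 4.2 and 4.4. Those theorems also assume that $\Gamma$ is connected, $P$ is symmetric and $\alpha>0$.

## 2. Earlier proofs and what is new

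**Potential theory.** The proof in [1] represents the linear solution by Stokes and Brinkman potentials. It needs their mapping and jump properties, compactness of the differences of the boundary operators, and an invertibility theorem of Mitrea and Wright [2] on Lipschitz surfaces. It then applies Fredholm theory and uniqueness for the exterior Dirichlet problem. Albişoru [3] treats a generalized Brinkman system, also by potentials and Fredholm theory.

**The mixed variational method.** This is the simplest earlier approach I know to such problems. It was developed in weighted spaces by Sayas and Selgas [4] and by Kohr, Mikhailov and Wendland [5, 6, 7]. Angot [8] treats Stokes/Brinkman coupling variationally in bounded domains. These works concern neighbouring problems, but the method adapts to (1).

Its core is [5, Lemma 4.1]. There one quotes Korn's inequality, a weighted norm equivalence and the surjectivity of the divergence, deduces an inf–sup condition, and applies the Babuška–Brezzi theorem. In [6], potentials are defined from such saddle-point problems and then used to solve the transmission problem.

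**The new step.** Let $B=\nabla\Delta^{-1}$ on the whole space. For a field $w$ that may jump across $\Gamma$, with divergence taken on each side separately, we substitute
$$u=w-B\operatorname{div}w,\qquad p=-\lambda\operatorname{div}w .$$
This parametrizes all of $X$, preserves the jump, and makes the linear problem coercive for an explicit finite $\lambda$. It removes three tasks at once.

| Task | Mixed method | This proof |
|---|---|---|
| Incompressibility | A second variational equation | Holds identically |
| Existence, uniqueness and bound for the pressure | Inf–sup condition and Babuška–Brezzi theorem | $p=-\lambda\operatorname{div}w$ |
| Velocity jump | A lifting whose divergence must be compensated, or a double-layer potential | Any $H^1$ extension of the jump |

The facts about $\mathbb R^3$ that remain, including the existence of $B$, are proved in Lemma 1.

**Credit.** Lemma 1 is classical, Lemma 2 is the usual passage to a weak form, and the final contraction argument is that of [1], shortened. An auxiliary field differing from the velocity by a gradient appears in the gauge method of E and Liu [9] for time-dependent flow. Obtaining coercivity from a right inverse of the divergence and a large parameter is the idea of $T$-coercivity for the Stokes system; see Ciarlet and Jamelot [10]. That method keeps both unknowns and transforms the test functions. The contribution here is the reduction of the transmission problem to one unknown, and the resulting proof.

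**Results used without proof.** Besides mollification and Plancherel's theorem, we use only these textbook facts.

- *Trace theorem* [11, Chapter 3]. On a bounded Lipschitz open set $D$, the trace $H^1(D)\to H^{1/2}(\partial D)$ is bounded and has a bounded linear right inverse. Its kernel is the closure of $C_c^\infty(D)$, and the Gauss formula holds. Applied to $\Omega_+$ and to the part of $\Omega_-$ in a large ball, this provides $\gamma_\pm$ and $R_\pm$.
- *Sobolev embedding.* $H^1(\Omega_+)\subset L^4(\Omega_+)$ continuously.
- *Lax–Milgram lemma.* If $A$ is a bounded bilinear form on a Hilbert space $V$ and $A(v,v)\ge c\|v\|_V^2$ with $c>0$, then $z\mapsto A(z,\cdot)$ is an isomorphism $V\to V'$.
- *Banach's theorem.* A contraction of a nonempty complete metric space has exactly one fixed point.

## 3. Two preliminary lemmas

Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R^3)$. Regard $w=(w_+,w_-)\in W:=W_+\times W_-$ as a field on $\mathbb R^3$. **Its derivatives are taken separately in $\Omega_+$ and $\Omega_-$**, so $\operatorname{div}:W\to L^2(\mathbb R^3)$ is bounded. Put
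$$[w]=\gamma_+w_+-\gamma_-w_-,\qquad V=\{v\in W:[v]=0\}.$$
By the Gauss formula, $V=\mathcal H^1(\mathbb R^3)^3$. The common trace $\gamma:V\to H^{1/2}(\Gamma)^3$ is onto, because $(R_+\varphi,R_-\varphi)\in V$.

Let $\chi\in C_c^\infty(\mathbb R^3)$ equal $1$ on the unit ball, and put $\chi_n=\chi(\cdot/n)$. Then $|\nabla\chi_n|\le c\rho^{-1}\mathbf 1_{\{|x|\ge n\}}$, so $\chi_nw\to w$ in $W$ by dominated convergence. Hence $C_c^\infty(\mathbb R^3)^3$ is dense in $V$, by mollification. Likewise $C_c^\infty(\Omega_\pm)^3$ is dense in $\ker\gamma_\pm$, by the trace theorem.

**Lemma 1.** *For $v\in V$,*
$$\|\rho^{-1}v\|\le2\|\nabla v\|,\qquad 2\|Ev\|^2=\|\nabla v\|^2+\|\operatorname{div}v\|^2. \tag{2}$$
*In particular, $\|v\|_V:=\|\nabla v\|$ is an equivalent Hilbert norm on $V$. There is a linear isometry $B:L^2(\mathbb R^3)\to V$ with $\operatorname{div}Bq=q$.*

*Proof.* It suffices to prove (2) for $v\in C_c^\infty(\mathbb R^3)^3$. Since $\operatorname{div}(\rho^{-2}x)=(3+|x|^2)\rho^{-4}\ge\rho^{-2}$, integration by parts gives
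$$\|\rho^{-1}v\|^2\le-2\int\rho^{-2}\,v\cdot(x\cdot\nabla)v\le2\|\rho^{-1}v\|\,\|\nabla v\| .$$
Next, $2|Ev|^2=|\nabla v|^2+\sum_{i,j}\partial_iv_j\,\partial_jv_i$. Two integrations by parts turn the integral of the sum into $\|\operatorname{div}v\|^2$. This proves (2).

Now take $v=\nabla\phi$ with $\phi\in C_c^\infty(\mathbb R^3)$. Then $Ev=\nabla v$, so the identity in (2) gives $\|\nabla\phi\|_V=\|\Delta\phi\|$. The functions $\Delta\phi$ are dense in $L^2$, since any $q\in L^2$ orthogonal to them has $|\xi|^2\hat q=0$ and therefore vanishes. So $\Delta\phi\mapsto\nabla\phi$ extends by continuity to the required isometry. ∎

Identify $U\in X$ with the pair $(u,p)$, where
$$u=(u_+,u_-),\qquad p=\pi_+\ \text{in }\Omega_+,\qquad p=\mu\pi_-\ \text{in }\Omega_- .$$
Up to equivalence of norms, $X=\{(u,p)\in W\times L^2(\mathbb R^3):\operatorname{div}u=0\}$. Define a bounded bilinear form on $W\times V$ and a bounded functional on $V$ by
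$$a(u,v)=\int_{\Omega_+}(2Eu:Ev+\alpha u\cdot v)+2\mu\int_{\Omega_-}Eu:Ev+\frac12\int_\Gamma P(\gamma_+u_++\gamma_-u_-)\cdot\gamma v,$$
$$\ell(v)=\langle g-\tfrac12Pu_\infty,\gamma v\rangle-\langle f_+,v_+\rangle-\mu\langle f_-,v_-\rangle .$$

**Lemma 2.** *Let $k=\beta=0$. Then $(u,p)\in X$ solves (1) if and only if*
$$[u]=h+u_\infty,\qquad a(u,v)-(p,\operatorname{div}v)=\ell(v)\quad\text{for all }v\in V. \tag{3}$$

*Proof.* The jump condition is the third line of (1). The variational equation can be rewritten as
$$G_+(v_+)+\mu G_-(v_-)=\big\langle g-\tfrac12P(\gamma_+u_++\gamma_-u_-+u_\infty),\gamma v\big\rangle\quad\text{for all }v\in V. \tag{4}$$
Since $\operatorname{div}u_\pm=0$, we have $\operatorname{div}(2Eu_\pm)=\Delta u_\pm$. So the first two lines of (1) say exactly that $G_\pm$ vanishes on $C_c^\infty(\Omega_\pm)^3$. Equation (4) also implies this vanishing, so we may assume it in both directions.

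By density, $G_\pm$ then vanishes on $\ker\gamma_\pm$. Thus $t^\pm$ does not depend on the choice of $R_\pm$, and
$$G_\pm(v_\pm)=G_\pm(R_\pm\gamma v)=\pm\langle t^\pm,\gamma v\rangle .$$
The left side of (4) is therefore $\langle t^+-\mu t^-,\gamma v\rangle$. As $\gamma$ is onto, (4) is equivalent to the last line of (1). ∎

## 4. Proof of the theorem

### (i) The linear problem

Let $m=\min(1,\mu)$, and let $K$ be the norm of $a$ on $V\times V$. The terms of $a(v,v)$ containing $\alpha$ and $P$ are nonnegative, so (2) gives
$$a(v,v)\ge 2m\|Ev\|^2\ge m\|v\|_V^2\qquad(v\in V).$$
Put $\lambda=K^2/(2m)>0$ and substitute
$$u=w-B\operatorname{div}w,\qquad p=-\lambda\operatorname{div}w .$$
Because $\operatorname{div}B$ is the identity, $w\mapsto(u,p)$ is an isomorphism of $W$ onto $X$, with inverse $w=u-\lambda^{-1}Bp$. Because $B$ takes values in $V$, we have $[u]=[w]$. Hence (3) is equivalent to finding $w\in W$ with
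$$[w]=h+u_\infty,\qquad A(w,v)=\ell(v)\quad\text{for all }v\in V, \tag{5}$$
where $A$ is the bounded bilinear form on $W\times V$ given by
$$A(w,v)=a(w,v)-a(B\operatorname{div}w,v)+\lambda(\operatorname{div}w,\operatorname{div}v).$$
This form is coercive on $V$. Indeed, since $B$ is an isometry,
$$
\begin{aligned}
A(v,v)&\ge m\|v\|_V^2-K\|\operatorname{div}v\|\,\|v\|_V+\frac{K^2}{2m}\|\operatorname{div}v\|^2\\
&=\frac m2\|v\|_V^2+\frac1{2m}\big(m\|v\|_V-K\|\operatorname{div}v\|\big)^2\ \ge\ \frac m2\|v\|_V^2 .
\end{aligned}
$$

Let $w_0=(R_+(h+u_\infty),0)\in W$. The fields with the required jump are exactly $w=w_0+z$ with $z\in V$, and (5) becomes
$$A(z,v)=\ell(v)-A(w_0,v)\quad\text{for all }v\in V.$$
By the Lax–Milgram lemma there is exactly one such $z$. Both $w_0$ and $\ell$ are bounded linear functions of $F$, hence so are $z$, $w$ and $(u,p)$. This proves (i).

### (ii) The nonlinear problem

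For $u,u'\in W_+$ we have, pointwise,
$$\big||u|u-|u'|u'\big|\le(|u|+|u'|)\,|u-u'|,$$
$$(u\cdot\nabla)u-(u'\cdot\nabla)u'=((u-u')\cdot\nabla)u+(u'\cdot\nabla)(u-u').$$
Multiply by a test field in $W_+$, and apply Hölder's inequality with exponents $4,2,4$ and the embedding $H^1(\Omega_+)\subset L^4(\Omega_+)$. This gives $\kappa=\kappa(\Omega_+,k,\beta)>0$ such that
$$\|N(u)-N(u')\|_{W_+'}\le\kappa\,\big(\|u\|_{W_+}+\|u'\|_{W_+}\big)\|u-u'\|_{W_+}. \tag{6}$$
The case $u'=0$ also confirms that $N(u)\in W_+'$.

Problem (1), including its traction condition, is the linear problem with $f_+$ replaced by $f_++N(u_+)$. By (i), its solutions are exactly the fixed points in $X$ of
$$\Phi_F(U)=T\big(F+(N(u_+),0,0,0,0)\big).$$
Put $M=\|T\|>0$, $\eta=1/(4M\kappa)$ and $\zeta=\eta/(2M)$. For $\|U\|_X,\|U'\|_X\le\eta$, estimate (6) gives
$$\|\Phi_F(U)-\Phi_{F'}(U')\|_X\le M\|F-F'\|_Y+\tfrac12\|U-U'\|_X. \tag{7}$$

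Suppose $\|F\|_Y\le\zeta$. Taking $F'=0$ and $U'=0$ in (7) shows that $\Phi_F$ maps the closed ball of radius $\eta$ into itself. Taking $F'=F$ shows that it is a contraction there. So it has exactly one fixed point in that ball.

Applied to two fixed points, (7) gives $\|U-U'\|_X\le2M\|F-F'\|_Y$. The case $F'=0$, $U'=0$ gives $\|U\|_X\le2M\|F\|_Y$. This proves (ii).

### (iii) Behaviour at infinity

For $v\in C_c^\infty(\mathbb R^3)^3$, $r>0$ and $\omega\in S^2$, the Cauchy–Schwarz inequality gives
$$|v(r\omega)|^2\le\Big(\int_r^\infty|\nabla v(s\omega)|\,ds\Big)^2\le\frac1r\int_r^\infty|\nabla v(s\omega)|^2s^2\,ds .$$
Integrating over $\omega$ and applying Cauchy–Schwarz again, we get
$$\Big(\int_{S^2}|v(r\omega)|\,d\omega\Big)^2\le\frac{|S^2|}{r}\int_{|x|>r}|\nabla v|^2 .$$
By density and continuity of the trace on the sphere $|x|=r$, this holds for every $v\in V$. Apply it to $v=(R_+\gamma_-u_-,\,u_-)\in V$. The last integral tends to $0$ as $r\to\infty$, which proves (iii). ∎
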